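# Viscosity recovery for the 2D Navier–Stokes equations without a non-degeneracy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez proved that the Carlson–Hudson–Larios viscosity update converges if a non-degeneracy condition holds along the computed trajectory. We remove this condition. With explicit rules for when to update, the iteration converges geometrically for every nonzero force, at fixed gain and fixed resolution. On the torus, for smooth forces of fixed shape, $O(G\log G)$ modes, nodal values or volume averages suffice, where $G$ is the Grashof number. This is the Azouani–Olson–Titi count for recovering the state when the viscosity is known. The result is stable under bounded noise. Without the explicit count, it also holds for $L^2$ forces and no-slip domains.

## 1. Setting and previous results

Let $\Omega$ be the torus $[0,2\pi]^2$, with mean-zero fields, or a bounded smooth planar domain with no-slip conditions. We use the standard spaces $H,V$, the Leray projector $\Pi$, the Stokes operator $A$, and $B(y,z)=\Pi(y\cdot\nabla z)$. We write $|\cdot|$ for the $L^2$ norm and $\|\cdot\|=|\nabla\cdot|$. The projector $P_L$ retains the eigenvalues of $A$ that are at most $L^2$.

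The flow solves
$$u_t+\nu Au+B(u,u)=g, \tag{1}$$
where $g\in H$ is known and independent of time, and $\nu$ is unknown. We observe $Iu+\eta$, where $\eta$ is a measurable error and $I:D(A)\to L^2$ is linear with
$$|z-Iz|\le h_1\|z\|+h^2|Az|,\qquad 0\le h_1\le h. \tag{2}$$
For $I=P_N$ one can take $h=1/N$ and $h_1=0$. Interpolants of volume averages or nodal values satisfy (2) with $h_1=h$ comparable to the mesh size [AOT, JT].

Given a trial viscosity $\tilde\nu$ and a gain $\mu$, the nudged system is
$$v_t+\tilde\nu Av+B(v,v)=g-\mu\Pi\iota,\qquad \iota=Iv-(Iu+\eta). \tag{3}$$
Fix $\tau\ge0$. Let $\langle F\rangle_t$ be the mean of $F$ over $[t-\tau,t]$, or $F(t)$ if $\tau=0$. Put $[z]_t=\langle|z|^2\rangle_t^{1/2}$. The update is
$$\nu_{\rm new}=\tilde\nu+\mu\,\frac{[\iota]_t^2}{\langle(Av,\iota)\rangle_t}. \tag{4}$$
For exact modal data, $\tau=0$ gives the rule of Carlson, Hudson and Larios [CHL], and $\tau>0$ gives the averaged rule in [M]. We write $\nu_0$ for the first guess and $G=|g|/\nu_0^2$.

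The best previous results are the following.

* **Known viscosity.** On the torus, (3) synchronizes with $u$ when $h^{-2}\gtrsim\mu/\nu\gtrsim G\log G$ [AOT]. Jones and Titi [JT] bound the number of determining modes, nodes or volumes by $O(G)$.

* **The update (4).** Martinez [M] treats exact modal data on the torus, with at least $N^2\gtrsim G^3$ modes. His contraction factor for $\tau=0$ is $C\varepsilon_j^{-1}(\nu_0/\mu)^{1/2}$, where $\varepsilon_j=\nu_0^{-2}|(Av,\iota)|$ at the $j$th update. He assumes $\inf_j\varepsilon_j>0$.

* **Other schemes.** Biswas and Hudson [BH] prove convergence of a different iteration under a priori verifiable conditions. Martinez, Strikwerda and Wan [MSW] prove error bounds for critical points of a loss functional that meet an excitation threshold. Both papers use modal data on the torus with $N\gtrsim U/\nu$, where $U$ measures the size of the flow. With the a priori size $U\sim\nu G$, this means at least of order $G^2$ modes.

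Related results concern ODEs [MMW, NW] and steady flows [RRW].

The hypothesis of [M] cannot hold along an infinite convergent run. Indeed, Cauchy–Schwarz gives
$$|\nu_j-\nu_{j-1}|\ge\mu\nu_0^2\varepsilon_j/|Av|^2,$$
and $|Av|$ is bounded in that setting. Convergence therefore forces $\varepsilon_j\to0$, and that theorem needs more and more modes as the error decreases. This last limitation is also noted in [BH].

## 2. New results

Fix $\rho\ge2$ with $\rho^{-1}\le\nu_0/\nu\le\rho$. Set
$$\ell=\sqrt{\nu_0/\mu},\qquad |z|_\ell^2=|z|^2+\ell^2\|z\|^2.$$
Throughout, one of the following is assumed.

**(A)** $\tau\ge1/\mu$, and $|\eta(t)|\le\eta_*$ for all $t$.

**(B)** $\tau\ge0$ is arbitrary, $I$ maps $V$ to $V$ with $|Iz|_\ell\le\rho|z|_\ell$, and $\eta(t)\in V$ with $|\eta(t)|_\ell\le\eta_*$ for all $t$.

Case (A) allows every interpolant satisfying (2). Case (B) includes the instantaneous rule with $I=P_N$. In case (B), $(Av,\iota)$ means $(A^{1/2}v,A^{1/2}\iota)$.

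**The algorithm.** Fix $S,T>0$ and waiting times $T_j\ge T$, for example $T_j=T$. Start at $t_0=0$ from any $v_0\in V$. Stage $j$ has four steps.

1. Solve (3) with $\tilde\nu=\nu_j$ from time $t_j$.
2. Put $b(t)=[P_{1/\ell}Av]_t$. Let $s_j$ be the first maximizer of $e^{St}b(t)$ on
$$W_j=[t_j+T_j+\tau,\ t_j+T_j+\tau+T].$$
3. Define $\nu_{j+1}$ by (4) at $t=s_j$ if
$$|\langle(Av,\iota)\rangle_{s_j}|>\tfrac14\,b(s_j)\,[\iota]_{s_j}. \tag{5}$$
Otherwise put $\nu_{j+1}=\nu_j$.
4. Choose any $t_{j+1}\in W_j$ with $t_{j+1}\ge s_j$, and continue from $v(t_{j+1})$.

Every step uses only the data and the computed field $v$. The choice $t_{j+1}=s_j$ gives the form of the scheme in [M]. The choice $t_{j+1}=\max W_j$ runs in real time on a fixed schedule. We do not assume that the test (5) is ever passed.

Below, $\|\nabla u\|_\infty$ is the supremum of the Frobenius norm of $\nabla u$, and
$$n=\mu S\eta_*/|g|.$$

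**Theorem 1.** *Let $\Omega$ be the torus. For every $\rho\ge2$ and $\sigma\ge1$ there are constants $C_0,C_*$ with the following property. Let $g\ne0$ satisfy $|A^{5/2}g|\le\sigma|g|$. Let $S\ge\nu_0$, and let $u$ solve (1) with $\|\nabla u\|_\infty\le S$ on an open interval containing $[-2/S,\infty)$. Assume*
$$\mu\ge C_*S,\qquad \mu h^2\le\frac{\nu_0}{C_*},\qquad n\le\frac{\nu_0}{C_*},\qquad T\ge\frac{C_*}{S}\log\Big(2+\frac{S^2(S+\|v_0\|)}{\nu_0|g|}\Big).$$
*Then $\beta:=C_0\big(S/\mu+h_1\sqrt{S/\nu_0}\big)\le\frac12$, every $\nu_j$ is positive, and:*

*(i) $|\nu_j-\nu|\le C_0(\nu_0\beta^j+n)$ for all $j$.*

*(ii) $|v(t)-u(t)|_\ell\le C_0\,\mu^{-1}S^{3/2}\nu_0^{-1/2}(\nu_0\beta^j+n)$ for $t\ge t_{j+1}$.*

*(iii) If $\eta=0$, $\nu_j\neq\nu$ and $T_j$ is large enough, then (5) holds and $|\nu_{j+1}-\nu|\le\beta|\nu_j-\nu|$.*

Part (iii) is the conclusion of the main theorems of [M], without their non-degeneracy hypothesis. With exact data and $T_j=T$, parts (i) and (ii) give exponential convergence in time.

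**Corollary 2.** *For $g$ as in Theorem 1, every solution of (1) satisfies the gradient bound after a transient, with*
$$S=C\nu_0(1+G)\log(2+G),\qquad C=C(\rho,\sigma).$$
*Hence Theorem 1 applies, with $\mu=C_*S$, as soon as*
$$h^{-2}\ge C'(\rho,\sigma)(1+G)\log(2+G).$$
*At this resolution, let $u,u'$ be solutions with force $g$ and viscosities $\nu,\nu'\in[\nu_0/\rho,\rho\nu_0]$. If $|Iu-Iu'|\to0$, then $\nu=\nu'$ and $|u-u'|\to0$.*

For either type of domain and any $g\in H$, every solution satisfies
$$|Au|+\|u_t\|\le R_0 \tag{6}$$
after a transient, with $R_0=R_0(\Omega,|g|,\nu_0,\rho)$. This follows from time analyticity with values in $D(A)$ [CF, Ch. 12].

**Theorem 3.** *Let $\Omega$ be the torus or a no-slip domain, and let $g\in H\setminus\{0\}$. Suppose that (6) holds for $t\ge-2$ and that $\|v_0\|\le R_0$. Run the algorithm with $S=1$. There are $C_0,C_*$, depending only on $\Omega,g,\nu_0,\rho,R_0$, with the following property. For each $\beta\in(0,\frac12]$ there is $\mu_\beta$, depending on $\beta$ and the same quantities, such that all $\nu_j$ are positive and (i)–(iii) hold whenever*
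$$\mu\ge\mu_\beta,\qquad\mu h^2\le\nu_0/C_*,\qquad n\le\nu_0/C_*,\qquad T\ge C_*.$$

**Sharpness.** Take $I=P_N$, $g=(\sin kx_2,0)$ and $u=g/(\nu k^2)$.

* If $k>N$, the data vanish for every $\nu$. So the resolution must depend on the shape of $g$. Similarly, $g=0$, $u=0$ must be excluded.
* If $k=1\le N$ and $v_0=0$, then $v=c(t)g$ with $c(t)\to(\nu+\mu)/(\nu(\tilde\nu+\mu))$. In this limit (4) gives
$$\nu_{\rm new}-\nu=\frac{\nu}{\nu+\mu}(\tilde\nu-\nu).$$
So the order $\beta=O(1/\mu)$ in Theorem 1 for modal data is optimal.

We do not claim that the count $G\log G$ is optimal.

**Method.** The proof rests on the approximation $v-u\approx-(\tilde\nu-\nu)Au/\mu$. It corresponds to the large-gain expansion derived formally in [NWC] and justified for ODEs in [NW]. We prove it with an error that is small *relative to a moving average of $|Au|$*. The transport term, which would otherwise cost a power of $G$, cancels because $Au$ nearly solves the linearized equation; see (18). Bounding higher derivatives through $\|\nabla u\|_\infty$ goes back to [HKR], and our use of the maximum principle for the vorticity is in the spirit of [K].

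## 3. The iteration

Replace $t$ by $St$, divide $u,v,\eta,\mu$ and all viscosities by $S$, and divide $g$ by $S^2$. This preserves the algorithm and the statement of Theorem 1. We therefore take $S=1$ everywhere except in Section 6.

By (2), when $\mu h^2/\tilde\nu$ is small, $\mu\Pi(I-1)$ is a small relatively bounded perturbation of $\tilde\nu A+\mu$. The usual Galerkin argument, as in [AOT], gives a unique local strong solution of (3). It continues as long as $\|v\|$ stays bounded, which the estimates below ensure.

Put $a=Au$, $w=v-u$, and
$$m(t)^2=4\int_{-1}^te^{-4(t-s)}|a(s)|^2\,ds.$$
Then
$$(m^2)'=4(|a|^2-m^2),\qquad m(s)\le e^{2(t-s)}m(t)\quad(s\le t). \tag{7}$$
Call $\nu_j$ *admissible* if $\nu/\rho\le\nu_j\le\rho\nu$, and write $\delta_j=\nu_j-\nu$.

We will find a number $\epsilon\ge1/\mu$ and a function $\phi(t)\in D(A)$ with the following properties for $t\ge0$.

**(H1)** $\ |g|\le Cm$, $\quad\sup_{t\ge0} m\le\frac12e^T\inf_{t\ge0} m$, $\quad|w(0)|_\ell\le\nu_0e^Tm(0)$.

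**(H2)** $\ |\phi|_\ell\le Cm$, $\quad|a-\phi|+|\phi-I\phi|+\ell^2|A\phi|\le C\epsilon m$.

**(H3)** If $\nu_0,\dots,\nu_j$ are admissible, then on stage $j$ the quantities
$$r=w+\frac{\delta_j}{\mu}\phi,\qquad\mathcal D=|r+\ell^2Ar|$$
satisfy
$$\frac d{dt}|r|_\ell^2+\frac\mu{\rho^2}\mathcal D^2\le\frac C\mu(\epsilon|\delta_j|+n)^2m^2.$$

Note that $\mathcal D^2=|r|^2+2\ell^2\|r\|^2+\ell^4|Ar|^2$, and that (H1) gives $\mu\eta_*\le Cnm$. In this section, constants depend only on $\rho$ and on the constant in (H1)–(H3).

**Proposition 4.** *Assume (H1)–(H3), $T\ge1$ and $h\le\ell$. If $\epsilon$ and $n/\nu_0$ are small enough, then all $\nu_j$ are admissible, and (i) and (iii) hold with $\beta=C\epsilon\le\frac12$. Moreover,*
$$|w(t)|_\ell\le C\mu^{-1}m(t)(\nu_0\beta^j+n)\qquad(t\ge t_{j+1}). \tag{8}$$

*Proof.* Define
$$y(t)=\frac{\mu|w(t)|_\ell}{m(t)},\qquad\gamma_j=\frac{e^{-T_j}}\mu\le\epsilon,\qquad d_j=|\delta_j|+\gamma_jy(t_j).$$
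By (H1), $d_0\le2\rho\nu_0$. Suppose that $\nu_0,\dots,\nu_j$ are admissible and $d_j\le2\rho\nu_0$. Write $\delta=\delta_j$ and $\theta=\epsilon d_j+n$. The smallness assumptions make $\theta/\nu_0$ as small as we need. We will show that $d_{j+1}\le C\theta$.

*Step 1: the remainder.* Let $x=\mu|r|_\ell/m$. By (H2), $|x-y|\le C|\delta|$. Put $\kappa=\mu/\rho^2$. Since $\mu\ge1/\epsilon$, we may assume $\kappa\ge8$. Gronwall's inequality, (H3) and (7) give
$$x(t)\le e^{-\kappa(t-t_j)/4}x(t_j)+C\theta. \tag{9}$$
As $T_j\ge1$, we have $e^{-\kappa T_j/4}\le e^{-\kappa/8}e^{-T_j}\le C\epsilon\gamma_j$. Hence
$$\mu|r(t)|_\ell\le C\theta\,m(t)\qquad(t\ge t_j+T_j). \tag{10}$$

For $t\in W_j$ put $M(t)=\langle m^2\rangle_t^{1/2}$ and $\alpha(t)=[a]_t$. By (H2), $\alpha\le CM$. In case (A), (7) gives
$$m(t-\tau)^2\le e^4\mu\int_{t-\tau}^{t-\tau+1/\mu}m^2\,ds\le e^4\mu\tau M(t)^2.$$
Integrate (H3) over $[t-\tau,t]$ and use (10) at time $t-\tau$. This yields
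$$\mu\langle\mathcal D^2\rangle_t^{1/2}\le C\theta M(t)\qquad\text{in case (A)}. \tag{11}$$

*Step 2: the computed quantities on $W_j$.* Let
$$X=-\mu\iota=\delta I\phi-\mu Ir+\mu\eta,\qquad Q=\langle(Av,X)\rangle.$$
In case (A), $|Ir|\le3\mathcal D$ by (2). In case (B), $|Ir|\le\rho|r|_\ell$. So (H2), (10) and (11) give
$$[X-\delta a]\le C\theta M,\qquad [X]\le C\nu_0M. \tag{12}$$

Next, $Av=a-\frac\delta\mu A\phi+Ar$, and
$$\frac{|\delta|}\mu|A\phi|=\frac{|\delta|}{\nu_0}\ell^2|A\phi|\le\frac{C\theta}{\nu_0}m.$$
In case (A), (11) gives $[Ar]\le C\theta M/\nu_0$. In case (B), we have $|X|_\ell\le C\nu_0m$, and so
$$|(Ar,X)|\le\ell^{-2}|r|_\ell|X|_\ell\le C\theta m^2.$$
In both cases $|\langle(Av-a,X)\rangle|\le C\theta M^2$. Together with (12), this gives
$$|Q-\delta\alpha^2|\le C\theta M^2. \tag{13}$$

Finally,
$$|P_{1/\ell}Av-a|\le|a-\phi|+\ell^2|A\phi|+\frac{|\delta|}\mu|A\phi|+\ell^{-1}\|r\|\le C\Big(\epsilon+\frac\theta{\nu_0}\Big)m.$$
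By smallness,
$$|b-\alpha|\le M/8\quad\text{on }W_j. \tag{14}$$

*Step 3: the selected time.* Write $W_j=[t',t'+T]$, and set
$$\Phi=\max_{W_j}e^tM,\qquad\Psi=\max_{W_j}e^t\alpha.$$
Averaging (7) gives $(M^2)'=4(\alpha^2-M^2)$. Therefore, on $W_j$,
$$e^{2t}M(t)^2\le e^{2t'}M(t')^2+2\Psi^2.$$
By (H1), $e^{t'}M(t')\le\frac12e^{t'+T}M(t'+T)\le\Phi/2$. Thus $\frac34\Phi^2\le2\Psi^2$, and so $\Psi\ge\Phi/2$. By (14) and the choice of $s_j$,
$$e^{s_j}\alpha(s_j)\ge e^{s_j}b(s_j)-\Phi/8\ge\Psi-\Phi/4\ge\Phi/4.$$
Hence $0<M(s_j)\le4\alpha(s_j)$. At time $s_j$, (12)–(14) now give, for some constant $K$,
$$\big|[X]-|\delta|\alpha\big|\le K\theta\alpha,\qquad|Q-\delta\alpha^2|\le K\theta\alpha^2,\qquad\tfrac12\alpha\le b\le\tfrac32\alpha.$$

*Step 4: the update.* The test (5) reads $|Q|>\frac14b[X]$. The formula (4) reads $\delta_{j+1}=\delta-[X]^2/Q$.

Suppose $|\delta|>3K\theta$. Then $[X]=|\delta|\alpha(1+p)$ and $Q=\delta\alpha^2(1+p')$, with $|p|,|p'|\le K\theta/|\delta|<\frac13$. The test is passed, because
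$$|Q|\ge\tfrac23|\delta|\alpha^2>\tfrac12|\delta|\alpha^2\ge\tfrac14b[X].$$
Moreover,
$$|\delta_{j+1}|=|\delta|\,\frac{|p'-2p-p^2|}{1+p'}\le5K\theta.$$

Suppose instead $|\delta|\le3K\theta$. Whether or not the test is passed,
$$|\nu_{j+1}-\nu_j|\le4[X]/b\le32K\theta.$$
In all cases $|\delta_{j+1}|\le35K\theta$.

*Step 5: conclusion.* By (10), $y(t_{j+1})\le C(\theta+|\delta|)$. Since $\gamma_{j+1}\le\epsilon$, we obtain
$$d_{j+1}\le C_1(\epsilon d_j+n).$$
By smallness, $d_{j+1}\le\nu/2$. So $\nu_{j+1}$ is admissible and the induction continues. With $\beta=2C_1\epsilon\le\frac12$ we get $d_j\le\beta^jd_0+2C_1n$, which proves (i).

On stage $i\ge1$, (9) and the bound on $y(t_i)$ give $y(t)\le C(d_{i-1}+n)$. This proves (8).

For (iii), take $n=0$ and $T_j$ so large that $d_j\le2|\delta_j|$. Then $3K\theta\le6K\epsilon|\delta_j|<|\delta_j|$, so the test is passed. Also $|\delta_{j+1}|\le C_1\epsilon d_j\le\beta|\delta_j|$. ∎

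## 4. The equation for the remainder

Fix a stage with admissible viscosity $\tilde\nu=\nu+\delta$. Put $\lambda=\delta/\mu$ and $U=u-\lambda\phi$, so that $r=v-U$. From (1) and (3),
$$r_t+\tilde\nu Ar+\mu r=\mu\Pi(r-Ir)-\mathcal B-R+\mu\Pi\eta,$$
where $\mathcal B=B(v,v)-B(U,U)=B(v,r)+B(r,U)$ and
$$R=\delta\,\Pi(a-I\phi)-\lambda\big(\phi_t+\tilde\nu A\phi+B(u,\phi)+B(\phi,u)\big)+\lambda^2B(\phi,\phi). \tag{15}$$

Pair the equation with $r+\ell^2Ar$. Since $\tilde\nu\ge\nu_0/\rho^2$, we have $\tilde\nu A+\mu\ge\mu\rho^{-2}(1+\ell^2A)$. Using (2),
$$\frac12\frac d{dt}|r|_\ell^2+\frac\mu{\rho^2}\mathcal D^2\le\mu\Big(\frac h\ell+\frac{h^2}{\ell^2}\Big)\mathcal D^2+|(\mathcal B,r+\ell^2Ar)|+(|R|+\mu\eta_*)\mathcal D.$$
Here $h^2/\ell^2\le1/C_*$. For large $C_*$ the first term on the right is at most $\mu\mathcal D^2/(8\rho^2)$. By Young's inequality, (H3) therefore follows from (H1) and the two bounds
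$$|R|\le C\epsilon|\delta|m,\qquad|(\mathcal B,r+\ell^2Ar)|\le\frac\mu{8\rho^2}\mathcal D^2. \tag{16}$$

## 5. Proof of Theorem 1

In this section $C$ depends only on $\rho$ and $\sigma$. After the rescaling, $\nu_0\le1$, $\nu\le\rho$, and $\|\nabla u\|_\infty\le1$ for $t\ge-2$.

Put $\omega=\operatorname{curl}u$, $\xi=\Delta\omega$ and $f=\operatorname{curl}g$. Then $\|\omega\|_\infty\le2$, $\|f\|_{C^2}\le C|g|$, and $a=-\nabla^\perp\omega$. Standard parabolic regularity gives $u\in C_tH^7\cap C^1_tH^5$, which justifies the calculations below.

**Lemma 5.**

*(a) $|g|\le C$, and $|g|\le Cm(t)$ for $t\ge0$.*

*(b) $\nu^{1/2}\|a\|_\infty+\nu\|\xi\|_\infty\le C$ for $t\ge-1$. In particular, $m\le C\nu^{-1/2}$.*

*(c) $|a|+\nu^{1/2}\|a\|+\nu|Aa|\le Cm$ for $t\ge0$.*

*Proof.* (a) Pairing (1) with $g$ gives
$$|g|^2=\frac d{dt}(u,g)+\nu(u,Ag)+(B(u,u),g).$$
Integrate against a fixed bump function of integral one, translated to $(t-1,t)$. Since $|B(u,u)|\le|u|$ and $|Ag|\le\sigma|g|$, we obtain
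$$|g|\le C\int_{t-1}^t|u|\,ds.$$
Now use $|u|\le\|u\|\le2\pi$ for the first claim and $|u|\le|a|$ for the second.

(b) Let $\mathcal L=\partial_t+u\cdot\nabla-\nu\Delta$. Since $\Delta u\cdot\nabla\omega=0$,
$$\mathcal L\omega=f,\qquad\mathcal L\partial_i\omega=\partial_if-\partial_iu\cdot\nabla\omega,\qquad\mathcal L\xi=q:=\Delta f-2\sum_i\partial_iu\cdot\nabla\partial_i\omega. \tag{17}$$
Put $\Gamma_1=\sum_i(\partial_i\omega)^2$ and $\Gamma_2=\sum_{i,k}(\partial_i\partial_k\omega)^2$, so that $\xi^2\le2\Gamma_2$. By (17) and (a), pointwise,
$$\mathcal L\omega^2\le-2\nu\Gamma_1+C,\qquad\mathcal L\Gamma_1\le-2\nu\Gamma_2+3\Gamma_1+C,\qquad\mathcal L\xi^2\le10\Gamma_2+C.$$

We use Bernstein's method. Let $s\in[0,1]$ be the time elapsed since $t-1$, and set
$$F=\nu^2s^2\xi^2+7\nu s\Gamma_1+14\omega^2.$$
Then
$$\mathcal LF\le(4+10-14)\nu^2s\Gamma_2+(7+21-28)\nu\Gamma_1+C=C.$$
At $s=0$ we have $F\le56$. The maximum principle gives $F\le C$ at $s=1$, which is (b).

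(c) Put
$$Y_0=|\nabla\omega|^2=|a|^2,\qquad Y_1=\nu|\xi|^2=\nu\|a\|^2,\qquad Y_2=\nu^2|\nabla\xi|^2=\nu^2|Aa|^2.$$
In $L^2$ we have $|q|^2\le8|\xi|^2+C|g|^2$. Test the second equation of (17) with $\partial_i\omega$, and the third with $\xi$ and with $-\Delta\xi$. This gives
$$\begin{aligned}
Y_0'+2Y_1&\le3Y_0+C|g|^2,\\
Y_1'+2Y_2&\le9Y_1+C|g|^2,\\
Y_2'&\le2Y_2+\tfrac\nu2|q|^2\le2Y_2+4Y_1+C|g|^2.
\end{aligned}$$
With $s$ as above, it follows that
$$(s^3Y_2+3s^2Y_1+19sY_0)'\le76Y_0+C|g|^2.$$
Integrate over $[t-1,t]$, and use (a) and $\int_{t-1}^tY_0\le Cm(t)^2$. ∎

We now verify (H1)–(H3) with
$$\phi=a,\qquad\epsilon=\mu^{-1}+h_1\nu_0^{-1/2}\le2/C_*.$$

**(H1).** Lemma 5 gives $|g|/C\le m\le C\nu_0^{-1/2}$. Since $\ell\le1$, we have $|w(0)|_\ell\le C(1+\|v_0\|)$. The hypothesis on $T$ implies
$$e^T\ge2^{C_*-1}\,\frac{1+\|v_0\|}{\nu_0|g|}.$$
So (H1) holds, and $T\ge1$, when $C_*$ is large.

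**(H2).** By Lemma 5(c), $|a|_\ell\le Cm$ and $\ell^2|Aa|\le Cm/\mu$. Since $h\le\ell$,
$$|a-Ia|\le h_1\|a\|+\ell^2|Aa|\le C\epsilon m.$$

**(H3).** Applying $A=-\Delta$ to (1) gives
$$a_t+\nu Aa+B(u,a)+B(a,u)=Ag+2\sum_iB(\partial_iu,\partial_iu). \tag{18}$$
The right side has norm at most $\sigma|g|+2|a|\le Cm$. Insert (18) into (15), and use $|\delta|\le C\nu$ and Lemma 5:
$$|R|\le|\delta||a-Ia|+|\lambda|\big(Cm+|\delta||Aa|+|\lambda|\|a\|_\infty\|a\|\big)\le C\epsilon|\delta|m.$$

For the nonlinear term put $\zeta=\operatorname{curl}r$, so that $|\zeta|=\|r\|$ and $|\nabla\zeta|=|Ar|$. We have
$$\operatorname{curl}\mathcal B=v\cdot\nabla\zeta+r\cdot\nabla(\omega+\lambda\xi).$$
Integration by parts gives
$$(\mathcal B,r)=(B(r,u),r)+\lambda(B(r,r),a),\qquad(\mathcal B,Ar)=(r\cdot\nabla\omega,\zeta)-\lambda(r\cdot\nabla\zeta,\xi).$$
By Lemma 5(b), we have $|\lambda|\|a\|_\infty\le C\ell$, $\ \ell\|a\|_\infty\le C$ and $|\lambda|\|\xi\|_\infty\le C$. Hence
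$$|(\mathcal B,r+\ell^2Ar)|\le C|r|\big(|r|+\ell\|r\|+\ell^2|Ar|\big)\le C\mathcal D^2.$$
Since $\mu\ge C_*$, both bounds in (16) hold for large $C_*$. This proves (H3).

The constants in (H1)–(H3) do not depend on $C_*$, while $\epsilon$ and $n/\nu_0$ are at most $2/C_*$. So Proposition 4 applies when $C_*$ is large. It gives (i) and (iii). Part (ii) follows from (8) and $m\le C\nu_0^{-1/2}$. Undoing the rescaling completes the proof. ∎

## 6. Proof of Corollary 2

We work in the original units. After a transient,
$$\|u\|\le C\nu_0G,\qquad|A^{3/2}u|\le C\nu_0(1+G)^2G.$$
These are the absorbing-ball bounds in [BBM], also stated in [M, §2].

The evolution $\mathcal L\psi=0$ preserves the mean and contracts every $L^p$ norm. For mean-zero $\psi$, combine Nash's inequality $|\psi|^2\le c\|\psi\|_{L^1}|\nabla\psi|$ with $\frac d{dt}|\psi|^2=-2\nu|\nabla\psi|^2$. This gives
$$|\psi(t+1/\nu)|\le c\|\psi(t)\|_{L^1},$$
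with $c$ independent of $u$. The adjoint evolution obeys the same bound, so by duality $\|\psi(t+1/\nu)\|_\infty\le c|\psi(t)|$. Duhamel's formula now gives
$$\|\omega(t+1/\nu)\|_\infty\le c\|u(t)\|+\|f\|_\infty/\nu\le C\nu_0G.$$

Splitting into dyadic frequency blocks yields, for every integer $J\ge1$,
$$\|\nabla u\|_\infty\le c\big(J\|\omega\|_\infty+2^{-J}|A^{3/2}u|\big).$$
Choosing $2^J$ comparable to $(2+G)^2$ gives the stated $S$. With $\mu=C_*S$, the condition on $h$ becomes $h^{-2}\ge C_*^2S/\nu_0$.

For the last assertion, run the algorithm in case (A) on the data $Iu$, starting at a late time. These data are exact for $u$. For $u'$ they have error $\eta=Iu-Iu'$, and $\eta_*$ can be made arbitrarily small by starting later. Apply (i) and (ii) to both flows and let $j\to\infty$. Then $|\nu-\nu'|$ and $\limsup_{t\to\infty}|u-u'|$ are bounded by a fixed multiple of $\eta_*$. Hence both vanish. ∎

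## 7. Proof of Theorem 3

Here $C$ depends only on $\Omega,g,\nu_0,\rho,R_0$. Fix $\epsilon\in(0,1)$. We verify (H1)–(H3) for all large $\mu$, with constants independent of $\epsilon$. In particular we take $\mu\ge1/\epsilon$ and $\ell\le1$.

**(H1).** By (6), $|B(u,u)|\le C|a|^2\le C|a|$. Integrating (1) against a bump function in time gives
$$|g|\le C\int_{t-1}^t|a|\,ds\le Cm(t).$$
Thus $C^{-1}\le m\le R_0$ for $t\ge0$. Also $|w(0)|_\ell\le C$. So (H1) holds when $T\ge C_*$ and $C_*$ is large.

**(H2).** We have $\nu a=g-u_t-B(u,u)$. By (6), both $u_t$ and $u\cdot\nabla u$ are bounded in $H^1$. So $a(t)$ stays in a compact subset of $H$ that depends only on the listed quantities.

Choose $L$ such that $|(1-P_L)z|\le\epsilon$ on this set, and put $\phi=P_La$. Then $|\phi|\le R_0$ and $\|\phi\|+|A\phi|+|\phi_t|\le C_L$, where $C_L$ is independent of $\mu$. By (2) and (15),
$$\ell\|\phi\|+|\phi-I\phi|+\ell^2|A\phi|\le C_L\ell,\qquad|R|\le|\delta|\big(\epsilon+C_L\ell+C_L/\mu\big).$$
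For large $\mu$, this gives (H2) and the first bound in (16).

**(H3).** The inequalities of Ladyzhenskaya and Agmon give
$$|B(y,z)|+|B(z,y)|\le C\|y\|\,\|z\|^{1/2}|Az|^{1/2}. \tag{19}$$
On a stage with admissible viscosity,
$$w_t+\tilde\nu Aw+\mu w=\mu\Pi(w-Iw)-B(v,w)-B(w,u)-\delta a+\mu\Pi\eta.$$
Pair this with $Aw$. The last two terms on the right have norm at most $C$, and
$$\mu|w-Iw||Aw|\le\tfrac\mu2\|w\|^2+\tfrac32\mu h^2|Aw|^2.$$
Using $\mu h^2\le\nu_0/C_*$, (19) and Young's inequality, we obtain
$$\frac d{dt}\|w\|^2+\mu\|w\|^2\le C(1+\|w\|)^6.$$
For large $\mu$, the derivative is negative whenever $\|w\|=1+\|w(0)\|$. So $\|w\|\le1+\|w(0)\|\le C$ throughout all admissible stages.

It follows that $\|v\|+\|U\|\le C$ for large $\mu$. By (19),
$$|\mathcal B|\le C\|r\|^{1/2}|Ar|^{1/2}\le C\ell^{-3/2}\mathcal D\le C\mu^{3/4}\mathcal D.$$
For large $\mu$ this gives the second bound in (16), and hence (H3).

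Finally, choose $\epsilon$ so small that Proposition 4 applies with contraction factor at most $\beta$, and then choose $\mu_\beta$. Since $m\le R_0$, (8) gives (ii). ∎
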